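# A SHORT PROOF OF THE LIMIT THEOREMS FOR PSEUDO-MAXIMUM LIKELIHOOD ESTIMATES OF ARCH(∞) MODELS

Claude

*Autonomous unpublished manuscript*

A short proof is given of Robinson and Zaffaroni's theorems on strong consistency, asymptotic normality and covariance estimation in ARCH(∞) models. The Gaussian objective function is bounded below by a cut-off version that coincides with it near the true parameter. This removes the need for moment bounds on ratios of conditional variances, and for uniform laws of large numbers. Hyperbolic decay, infinite variance and an unknown mean are all covered. Two necessary corrections to the original statements are recorded.

**1. Introduction.** An ARCH(∞) model lets the conditional variance of a time series depend on its entire past. The observations $y_1,\dots,y_T$ are generated by

$$y_t=\mu_0+x_t,\qquad x_t=\sigma_t\varepsilon_t,\qquad \sigma_t^2=\omega_0+\sum_{j=1}^\infty\psi_{0j}x_{t-j}^2,\qquad t\in\mathbb Z,\tag{1}$$

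where the $\varepsilon_t$ are independent and identically distributed (i.i.d.), and $\psi_{0j}=\psi_j(\zeta_0)$ for given functions $\psi_j$ of $\zeta\in\mathbb R^r$. The unknown parameter is $\theta_0=(\omega_0,\mu_0,\zeta_0')'$.

For $\theta=(\omega,\mu,\zeta')'$ in a compact set $\Theta$, put $x_t(\mu)=y_t-\mu$ and

$$\sigma_t^2(\theta)=\omega+\sum_{j=1}^{\infty}\psi_j(\zeta)x_{t-j}^2(\mu),\qquad q_t(\theta)=\frac{x_t^2(\mu)}{\sigma_t^2(\theta)}+\ln\sigma_t^2(\theta).$$

For $t\ge1$, let $\bar\sigma_t^2(\theta)$ and $\bar q_t(\theta)$ be the computable versions, in which the sum stops at $j=t-1$. The pseudo-maximum likelihood estimate $\hat\theta_T$ is any measurable minimizer over $\Theta$ of

$$\bar Q_T(\theta)=T^{-1}\sum_{t=1}^T\bar q_t(\theta).$$

The model goes back to Robinson [8]. Robinson and Zaffaroni [9] developed the asymptotic theory of $\hat\theta_T$, allowing hyperbolically decaying weights and asking of $x_t$ only a moment of order below 2. Bardet and Wintenberger [1] treated much more general causal processes, but with finite second moments of $x_t$ for consistency and fourth moments for asymptotic normality. Hafner and Preminger [6] studied ARCH(∞) estimation under weakened moment conditions, and Royer [10] extended the theory to asymmetric power models.

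When $x_t$ has few moments, the main obstacle is the ratio $\sigma_t^2/\sigma_t^2(\theta)$, which enters the derivatives of $q_t(\theta)$. Following Berkes, Horváth and Kokoszka [2], its moments are bounded in [9] by means of negative moments of sums of the $\varepsilon_t^2$. This uses a condition on the density of $\varepsilon_t$ and near-monotonicity of the weights. In the GARCH case, Francq and Zakoïan [4] obtained an easier local bound, exploiting the fact that nearby geometric weights are comparable to powers of one another. That route is not open under the conditions of [9]. For example, these admit weights proportional to $\exp(-j^\zeta)$, which for $\zeta>\zeta_0$ decay faster than every power of $\psi_{0j}$.

We do not bound moments of the ratio at all. A large ratio only increases the objective function, so cutting it off yields a minorant with well-behaved derivatives. One Taylor expansion of the minorant gives $\hat\theta_T-\theta_0=o(T^{-1/3})$ almost surely (a.s.), and at that distance the cut-off is inactive. A second simplification is to control the unobserved past by a single pathwise inequality, (15) below, in place of the fractional moment calculations of [9]. No uniform law of large numbers and no auxiliary estimate are needed.

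The remaining ingredients are familiar. The consistency argument is that of Wald [12], applied to GARCH models in [4]. Deducing a rate from a quadratic lower bound is standard in M-estimation; see van der Vaart [11], Chapter 5. Lemma 2 uses an argument of the kind found in Lumsdaine [7] and in [2, 9], and the Hölder step in Lemma 3 is adapted from Lemma 6 of [9]. All of these are proved here.

Section 2 states and proves the theorems. Section 3 discusses identifiability, which the conditions of [9] do not by themselves guarantee. Section 4 contains four lemmas.

**2. Assumptions and main results.** We keep the lettering of [9]. Let $\mathcal F_t$ be the $\sigma$-field generated by $x_s$, $s\le t$. Write $\partial^k$ for the array of $k$th partial derivatives and $\|\cdot\|$ for the Euclidean norm. The letter $K$ denotes a finite constant and $C$ an a.s. finite random variable. Both may change from line to line, but neither depends on $j$, $t$, $T$ or $\theta$.

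ASSUMPTION A($q$). The $\varepsilon_t$ are i.i.d. with mean 0, variance 1 and $E|\varepsilon_0|^q<\infty$, and $\varepsilon_0^2$ is not a.s. constant.

ASSUMPTION B. $\Theta=[\omega_L,\omega_U]\times[\mu_L,\mu_U]\times\Upsilon$ is compact, and $\omega_L>0$.

ASSUMPTION C. $\Theta$ contains a neighborhood of $\theta_0$.

ASSUMPTION D. The $\psi_j$ are continuous on $\Upsilon$, and $0<\psi_j(\zeta)\le Kj^{-1-\underline d}$ for some $\underline d>0$.

ASSUMPTION E. The solution $x_t$ of (1) is strictly stationary and ergodic, and $E|x_0|^{2\rho}<\infty$ for some $\rho\in(1/(1+\underline d),1)$.

ASSUMPTION F. On a fixed neighborhood of $\zeta_0$ all the $\psi_j$ are three times continuously differentiable and, for each $\eta\in(0,1)$,

$$\|\partial^k\psi_j(\zeta)\|\le K_\eta\,\psi_j(\zeta)^{1-\eta},\qquad k=1,2,3.$$

ASSUMPTION G. The vectors $\partial\psi_j(\zeta_0)$, $j\ge1$, span $\mathbb R^r$.

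ASSUMPTION H. For some $d_0>\frac12$ we have $\psi_{0j}\le Kj^{-1-d_0}$, and Assumption E holds with $\rho>2/(2d_0+1)$.

As throughout [9], a solution is understood to be nonanticipative, so that $\varepsilon_t$ is independent of $\mathcal F_{t-1}$. The lettered assumptions of each theorem below follow from those of the corresponding theorem of [9]. In particular, Assumption H there requires $\rho>4/(2d_0+3)$, which is more restrictive because $d_0>\frac12$. The density and near-monotonicity conditions are not needed. These relaxations are by-products, for which we claim no priority.

The parameter values that give the same model as $\theta_0$ form the set

$$\Theta_0=\{\theta\in\Theta:\ \omega=\omega_0,\ \mu=\mu_0,\ \psi_j(\zeta)=\psi_{0j}\text{ for all }j\}.$$

We call $\theta_0$ *identified* if $\Theta_0=\{\theta_0\}$. In [9] this is inferred from a rank condition. Section 3 shows that the inference fails, and that the theorems of [9] are false without some such proviso.

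Fix a number $a$ with $1/\rho<a<1+\underline d$, taking also $a<d_0+\frac12$ when Assumption H is in force. All our bounds are expressed through the stationary, ergodic, $\mathcal F_{t-1}$-measurable variables

$$W_t=\sum_{j=1}^\infty j^{-a}(1+x_{t-j}^2)\ge1.$$

By subadditivity of $x\mapsto x^\rho$,

$$EW_t^\rho\le(1+E|x_0|^{2\rho})\sum_{j=1}^\infty j^{-a\rho}<\infty.\tag{2}$$

THEOREM 1. *Under Assumptions* A(2) *and* B–E, *the distance from $\hat\theta_T$ to $\Theta_0$ tends to zero a.s. In particular, if $\theta_0$ is identified,*

$$\hat\theta_T\to\theta_0\qquad a.s.\tag{3}$$

PROOF. By Lemma 1 and (2), $q_t(\theta)$ is continuous and at least $\ln\omega_L$, and $\ln\sigma_t^2(\theta)$ is integrable. Thus $Q(\theta)=Eq_0(\theta)$ exists in $(-\infty,\infty]$, and $Q(\theta_0)$ is finite. Conditioning on $\mathcal F_{-1}$ and writing $R=\sigma_0^2/\sigma_0^2(\theta)$, we have

$$Q(\theta)-Q(\theta_0)=E(R-1-\ln R)+(\mu-\mu_0)^2E\sigma_0^{-2}(\theta).$$

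This is positive, possibly infinite, unless $\mu=\mu_0$ and $R=1$ a.s. In that case $\theta\in\Theta_0$ by Lemma 2. By monotone convergence, each $\theta\notin\Theta_0$ therefore has a relatively open neighborhood $U$ with $E\inf_Uq_0>Q(\theta_0)$.

Lemma 1 also provides $\delta_t\to0$ a.s. such that $1\le\sigma_t^2(\theta)/\bar\sigma_t^2(\theta)\le1+\delta_t$ on $\Theta$. Hence

$$\bar q_t(\theta)\ge q_t(\theta)-\delta_t,\qquad \bar q_t(\theta_0)\le q_t(\theta_0)+\delta_t\varepsilon_t^2.$$

The averages of $\delta_t$ and $\delta_t\varepsilon_t^2$ tend to zero a.s., since those of $\varepsilon_t^2$ are bounded. The ergodic theorem, which remains valid for variables bounded below, now gives

$$\liminf_{T\to\infty}\,\inf_U\bar Q_T\ge E\inf_Uq_0>Q(\theta_0)\ge\limsup_{T\to\infty}\bar Q_T(\theta_0)\qquad\text{a.s.}$$

So $\hat\theta_T$ eventually avoids $U$. For each integer $n\ge1$, finitely many such $U$ cover the compact set of points of $\Theta$ at distance at least $1/n$ from $\Theta_0$. □

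Let $e_2$ be the second unit vector of $\mathbb R^{r+2}$, and put $\kappa_3=E\varepsilon_0^3$, $\kappa_4=E\varepsilon_0^4-3$ and $\tau_t=\partial\sigma_t^2(\theta_0)/\sigma_t^2$. With

$$M=E(\tau_0\tau_0'),\qquad N=E(\sigma_0^{-1}\tau_0)e_2',\qquad P=E(\sigma_0^{-2})e_2e_2',$$

define

$$G_0=(2+\kappa_4)M+2\kappa_3(N+N')+4P,\qquad H_0=M+2P.\tag{4}$$

Lemma 4 shows that these are the variance of the score and the mean of the Hessian. In [9] the terms $2\kappa_3$, $4P$ and $2P$ are printed as $-2\kappa_3$, $P$ and $\frac12P$, although the score at $\theta_0$ displayed there agrees with ours and leads to (4). The sample counterparts are

$$\bar G_T(\theta)=T^{-1}\sum_{t=1}^T\partial\bar q_t(\theta)\,\partial\bar q_t(\theta)',\qquad \bar H_T(\theta)=\partial^2\bar Q_T(\theta).$$

THEOREM 2. *Suppose that Assumptions* A(4) *and* B–H *hold, and that $\theta_0$ is identified, or merely that* (3) *holds. Then*

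$$T^{1/2}(\hat\theta_T-\theta_0)\xrightarrow{d}N(0,H_0^{-1}G_0H_0^{-1})\tag{5}$$

*and*

$$\bar H_T^{-1}(\hat\theta_T)\,\bar G_T(\hat\theta_T)\,\bar H_T^{-1}(\hat\theta_T)\to H_0^{-1}G_0H_0^{-1}\qquad a.s.\tag{6}$$

PROOF. Lemma 3 gives an open ball $B\subset\Theta$ centered at $\theta_0$, and variables $D_t=KW_t^{\rho/3}\ge1$, such that $\|\partial^k\bar\sigma_t^2(\theta)\|\le D_t\bar\sigma_t^2(\theta)$ on $B$ for $k=1,2,3$. Write $\bar\sigma_t^2=\bar\sigma_t^2(\theta_0)$ and $\Delta_t(\theta)=\ln\{\bar\sigma_t^2(\theta)/\bar\sigma_t^2\}$. Then, on $B$,

$$|\Delta_t(\theta)|\le D_t\|\theta-\theta_0\|,\qquad \|\partial^k\Delta_t(\theta)\|\le KD_t^k,\quad k=1,2,3.\tag{7}$$

By (2) and independence,

$$Y_t=(1+\varepsilon_t^2)^2D_t^3\tag{8}$$

has finite mean. The ergodic theorem gives

$$\sum_{t=1}^TY_t\le CT,\qquad\text{and hence}\qquad\max_{1\le t\le T}D_t\le CT^{1/3}.\tag{9}$$

Put $S_T=\partial\bar Q_T(\theta_0)$. Lemma 4, which concerns only the point $\theta_0$, shows that $H_0$ is positive definite and that

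$$T^{1/2}S_T\xrightarrow{d}N(0,G_0),\tag{10}$$

$$T^{1/3}S_T\to0,\qquad\bar G_T(\theta_0)\to G_0,\qquad\bar H_T(\theta_0)\to H_0\qquad\text{a.s.}\tag{11}$$

We now construct the minorant. Fix a smooth, compactly supported function $\phi$ such that $\phi(x)\le e^{-x}$ for all $x$, with equality for $|x|\le1$. Define

$$q_t^*(\theta)=\frac{x_t^2(\mu)}{\bar\sigma_t^2}\,\phi(\Delta_t(\theta))+\Delta_t(\theta)+\ln\bar\sigma_t^2,\qquad Q_T^*(\theta)=T^{-1}\sum_{t=1}^Tq_t^*(\theta).$$

With $e^{-x}$ in place of $\phi(x)$, the first expression would be $\bar q_t(\theta)$. Thus $q_t^*\le\bar q_t$ everywhere. By (7), equality holds for all $t\le T$ on the open ball

$$B_T=\Big\{\theta\in B:\ \|\theta-\theta_0\|\max_{1\le t\le T}D_t<1\Big\}.$$

Since $\sigma_t^2/\bar\sigma_t^2\le C$ by Lemma 1, the factor $x_t^2(\mu)/\bar\sigma_t^2$ and its derivatives are bounded by $K(1+x_t^2)/\bar\sigma_t^2\le C(1+\varepsilon_t^2)$. The function $\phi$ and its first three derivatives are bounded. So (7) and the product and chain rules give, on all of $B$,

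$$\|\partial^kq_t^*(\theta)\|\le C(1+\varepsilon_t^2)D_t^k,\qquad k=1,2,3.\tag{12}$$

In particular, $\|\partial^3Q_T^*\|\le C$ on $B$, by (9).

Put $\xi_T=\hat\theta_T-\theta_0$. By (3), a.s. $\hat\theta_T\in B$ for all large $T$. As $Q_T^*$ and $\bar Q_T$ agree near $\theta_0$, Taylor's theorem then yields

$$\begin{aligned}0\ge\bar Q_T(\hat\theta_T)-\bar Q_T(\theta_0)&\ge Q_T^*(\hat\theta_T)-Q_T^*(\theta_0)\\&\ge S_T'\xi_T+\tfrac12\xi_T'\bar H_T(\theta_0)\xi_T-C\|\xi_T\|^3.\end{aligned}$$

Let $\lambda>0$ be the least eigenvalue of $H_0$. By (3) and (11), the last two terms together are eventually at least $\lambda\|\xi_T\|^2/4$. For large $T$, therefore,

$$\|\xi_T\|\le4\|S_T\|/\lambda=o(T^{-1/3})\qquad\text{a.s.}\tag{13}$$

Comparison with (9) shows that, a.s., $\hat\theta_T\in B_T$ for all large $T$.

On $B_T$ the bounds (12) apply to $\bar q_t$ itself, for $t\le T$. The first derivatives of $\bar G_T$ and $\bar H_T$ are thus bounded there by $CT^{-1}\sum_{t=1}^TY_t\le C$. With (11) and $\xi_T\to0$, this gives

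$$\bar G_T(\hat\theta_T)\to G_0,\qquad\sup_{0\le s\le1}\|\bar H_T(\theta_0+s\xi_T)-H_0\|\to0\qquad\text{a.s.},\tag{14}$$

which proves (6). Finally, $\hat\theta_T$ is eventually an interior minimizer, so that

$$0=S_T+\Big\{\int_0^1\bar H_T(\theta_0+s\xi_T)\,ds\Big\}\xi_T.$$

Now (5) follows from (10), (14) and Slutsky's lemma. □

Erasing the bars gives the same conclusions for the uncomputable minimizer of $\sum_{t=1}^Tq_t(\theta)$, the subject of Propositions 1 and 2 of [9]. Assumption H is then superfluous, since it enters only through (19) below. If $\mu_0$ is known, one deletes the second coordinate throughout.

**3. Identification in particular models.** The rank condition of [9] is our Assumption G, imposed at every point of $\Upsilon$. By the inverse function theorem, it identifies $\theta_0$ when $\Upsilon$ is a small enough neighborhood of $\zeta_0$. It need not do so otherwise. Take Gaussian $\varepsilon_t$, $r=1$, $\Upsilon=[-\pi,3\pi]$ and

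$$\psi_j(\zeta)=8^{-j}\{2+\cos(\zeta+j\pi/2)\}.$$

These weights are positive, decreasing in $j$ and exponentially small, and their derivatives of all orders are bounded by $\psi_j(\zeta)<1$. The derivatives of $\psi_1$ and $\psi_2$ are $-(\cos\zeta)/8$ and $(\sin\zeta)/64$, which never vanish together. The weights sum to at most $3/7$. Whenever this sum is below 1, (1) has a solution with finite variance that is a fixed function of $\varepsilon_t,\varepsilon_{t-1},\dots$, and so is stationary and ergodic; see Giraitis, Kokoszka and Leipus [5].

All the conditions of [9] therefore hold both for $\zeta_0=0$ and for $\zeta_0=2\pi$. These values generate the same observations, so no estimate is consistent at both. The gap is in the proof of Lemma 10 of [9], where a result for fixed $\theta$ is applied at a random intermediate point.

The proviso is harmless in the models of main interest. The fractional GARCH weights of [9] have generating function

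$$\psi(z)=\frac{\alpha(z)\{1-(1-z)^d\}}{z\beta(z)},\qquad 0<d<1,$$

where $\alpha$ and $\beta$ are coprime polynomials, $\alpha(0)=0$, $\alpha(1)>0$, $\beta(0)=1$, and $\beta$ has no zeros in $|z|\le1$. As $z\uparrow1$, $\psi(1)-\psi(z)\sim\psi(1)(1-z)^d$. The weights thus determine $d$, then $\alpha/\beta$, and then $\alpha$ and $\beta$.

The generalized exponential and hyperbolic weights have the forms

$$e^{-dj}\sum_{i=1}^mc_ij^{f_i},\qquad (j+1)^{-d-1}\sum_{i=1}^mc_i\ln^{f_i}(j+1),$$

with $c_i>0$. The rate of decay determines $d$. If $f_1<\dots<f_m$, the pairs $(f_i,c_i)$ are then recovered by removing leading terms in turn. In all these cases $\theta_0$ is identified provided that distinct $\zeta$ give distinct sets of coefficients.

**4. Technical lemmas.** Assumptions A(2) and B–E are maintained in this section. If $b\ge a$ and $j\ge t\ge1$, then $j^{-b}\le t^{a-b}(j-t+1)^{-a}$. Summing over $j$, we obtain

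$$\sum_{j=t}^\infty j^{-b}(1+x_{t-j}^2)\le t^{a-b}W_1.\tag{15}$$

The whole unobserved past is thus controlled by the single variable $W_1$.

LEMMA 1. *Almost surely, $\sigma_t^2(\theta)$ is continuous on $\Theta$ and $\omega_L\le\sigma_t^2(\theta)\le KW_t$. For $t\ge1$ and $\theta\in\Theta$,*

$$\omega_L\le\bar\sigma_t^2(\theta)\le\sigma_t^2(\theta)\le(1+\delta_t)\bar\sigma_t^2(\theta),\qquad\text{where }\delta_t=KW_1t^{a-1-\underline d}\to0.$$

PROOF. We have $0\le\psi_j(\zeta)x_{t-j}^2(\mu)\le Kj^{-1-\underline d}(1+x_{t-j}^2)$. Since $W_t$ is a.s. finite by (2), the series defining $\sigma_t^2(\theta)$ converges uniformly and is at most $KW_t$. For the last inequality, apply (15) with $b=1+\underline d$ and use $\bar\sigma_t^2(\theta)\ge\omega_L$. □

LEMMA 2. *If the $c_j$ are constants and $c_0+\sum_{j\ge1}c_jx_{-j}^2=0$ a.s., then all the $c_j$ vanish.*

PROOF. Suppose that $k\ge1$ is the least positive index with $c_k\ne0$. Then

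$$\varepsilon_{-k}^2=-\Big(c_0+\sum_{j>k}c_jx_{-j}^2\Big)\Big/\big(c_k\sigma_{-k}^2\big)\qquad\text{a.s.}$$

The right side is $\mathcal F_{-k-1}$-measurable. So $\varepsilon_{-k}^2$ is independent of itself and hence constant, contrary to Assumption A(2). Thus $c_j=0$ for $j\ge1$, and then $c_0=0$. □

LEMMA 3. *Under Assumption* F, *there are an open ball $B\subset\Theta$ centered at $\theta_0$ and a constant $K\ge1$ with the following property. Almost surely, each of the functions $v=\sigma_t^2(\cdot)$ and $v=\bar\sigma_t^2(\cdot)$ is three times continuously differentiable on $B$, and satisfies there*

$$\|\partial^kv\|\le D_tv,\qquad k=1,2,3,\qquad\text{where }D_t=KW_t^{\rho/3}.$$

PROOF. Choose $B$ so small that Assumption F applies on it. Write $\psi_j=\psi_j(\zeta)$ and $w_j=1+x_{t-j}^2(\mu)\le K(1+x_{t-j}^2)$. The $\psi_j$ are uniformly bounded, so for each $\eta\in(0,1)$ the product rule gives

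$$\|\partial^k\{\psi_j(\zeta)x_{t-j}^2(\mu)\}\|\le K_\eta\psi_j^{1-\eta}w_j,\qquad 0\le k\le3.\tag{16}$$

Put $s=\rho/3$ and take $\eta$ so small that $(1+\underline d)(1-\eta/s)\ge a$. Then both $\psi_j^{1-\eta}$ and $\psi_j^{1-\eta/s}$ are at most $Kj^{-a}$. In particular, the differentiated series converge uniformly, which justifies termwise differentiation.

Let sums run over the indices $j$ that occur in $v$. Since $v\ge\omega_L$, we have $\sum\psi_jw_j\le K+v\le Kv$. Hölder's inequality gives

$$\sum\psi_j^{1-\eta}w_j\le\Big(\sum\psi_jw_j\Big)^{1-s}\Big(\sum\psi_j^{1-\eta/s}w_j\Big)^s\le Kv^{1-s}W_t^s\le KvW_t^s.$$

The term $\omega$ contributes at most $1\le KvW_t^s$ to $\|\partial^kv\|$. □

LEMMA 4. *Under Assumptions* A(4) *and* F–H, *the matrices* (4) *are finite, $H_0$ is positive definite, and* (10) *and* (11) *hold.*

PROOF. Put $u_t=\partial q_t(\theta_0)$, $h_t=\partial^2q_t(\theta_0)$ and $\Gamma_t=\partial^2\sigma_t^2(\theta_0)/\sigma_t^2$. Differentiation gives

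$$\begin{aligned}u_t&=\Big(1-\frac{x_t^2}{\sigma_t^2}\Big)\tau_t-\frac{2x_t}{\sigma_t^2}e_2,\\h_t&=\Big(1-\frac{x_t^2}{\sigma_t^2}\Big)\Gamma_t+\Big(\frac{2x_t^2}{\sigma_t^2}-1\Big)\tau_t\tau_t'+\frac{2x_t}{\sigma_t^2}(\tau_te_2'+e_2\tau_t')+\frac2{\sigma_t^2}e_2e_2'.\end{aligned}\tag{17}$$

These are polynomials in five ratios, which by $\sigma_t^2\ge\omega_L$ and Lemma 3 satisfy

$$\frac1{\sigma_t^2},\ \frac{|x_t|}{\sigma_t^2},\ \frac{x_t^2}{\sigma_t^2}\le K(1+\varepsilon_t^2),\qquad\|\tau_t\|,\ \|\Gamma_t\|\le D_t.\tag{18}$$

Every monomial in an entry of $u_t$, $u_tu_t'$ or $h_t$ has at most two factors from the first group and at most two from the second. It is therefore bounded by $KY_t$, where $Y_t$ is the integrable variable (8).

Substituting $x_t=\sigma_t\varepsilon_t$ in (17) and conditioning on $\mathcal F_{t-1}$, we find

$$E(u_t\mid\mathcal F_{t-1})=0,\qquad Eu_tu_t'=G_0,\qquad Eh_t=H_0.$$

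Here we used $E(1-\varepsilon_t^2)^2=2+\kappa_4$ and $E\{(1-\varepsilon_t^2)(-2\varepsilon_t)\}=2\kappa_3$.

Suppose that $\nu'H_0\nu=0$, where $\nu=(\nu_1,\nu_2,\nu_3')'$ is partitioned like $\theta$. By (4), $\nu_2=0$ and $\nu'\tau_0=0$ a.s., so that

$$\nu_1+\sum_{j=1}^\infty\nu_3'\partial\psi_j(\zeta_0)x_{-j}^2=0\qquad\text{a.s.}$$

Lemma 2 and Assumption G force $\nu=0$. Thus $H_0$ is positive definite.

We next prove (10) and (11) with $q_t$ in place of $\bar q_t$. The averages of $u_tu_t'$ and $h_t$ tend a.s. to $G_0$ and $H_0$ by the ergodic theorem. The martingale $\sum_{t=1}^Tt^{-2/3}u_t$ is bounded in $L^2$ and so converges a.s., whence $T^{-2/3}\sum_{t=1}^Tu_t\to0$ a.s. by Kronecker's lemma. By Billingsley [3], if $m_t$ is a stationary ergodic martingale difference sequence with finite variance, then $T^{-1/2}\sum_{t=1}^Tm_t\xrightarrow{d}N(0,Em_0^2)$. Applied to linear combinations of the elements of $u_t$, this gives $T^{-1/2}\sum_{t=1}^Tu_t\xrightarrow{d}N(0,G_0)$.

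It remains to pass to $\bar u_t=\partial\bar q_t(\theta_0)$ and $\bar h_t=\partial^2\bar q_t(\theta_0)$. These are given by (17) with $\bar\sigma_t^2(\cdot)$ replacing $\sigma_t^2(\cdot)$ in the five ratios. Since $a<d_0+\frac12$, we can choose $\eta>0$ so that $c=(1+d_0)(1-\eta)-a>\frac12$. By (16), Assumption H and (15),

$$\|\partial^k\sigma_t^2(\theta_0)-\partial^k\bar\sigma_t^2(\theta_0)\|\le K\sum_{j=t}^\infty j^{-a-c}(1+x_{t-j}^2)\le Ct^{-c},\qquad k=0,1,2.\tag{19}$$

For any numerators $n$ and $\bar n$,

$$\frac{\bar n}{\bar\sigma_t^2}-\frac n{\sigma_t^2}=\frac1{\bar\sigma_t^2}\Big\{(\bar n-n)+\frac n{\sigma_t^2}(\sigma_t^2-\bar\sigma_t^2)\Big\}.$$

Hence each of the five ratios changes by at most $Ct^{-c}$ times its bound in (18). Replacing the factors of each monomial one at a time, we get

$$\|\bar u_t-u_t\|+\|\bar u_t\bar u_t'-u_tu_t'\|+\|\bar h_t-h_t\|\le Ct^{-c}Y_t.$$

The series $\sum_{t\ge1}t^{-1/2-c}Y_t$ has finite mean and so converges a.s. By Kronecker's lemma, $\sum_{t=1}^Tt^{-c}Y_t=o(T^{1/2})$ a.s. The replacement therefore affects none of the limits in (10) and (11). □

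## REFERENCES

[1] BARDET, J.-M. and WINTENBERGER, O. (2009). Asymptotic normality of the quasi-maximum likelihood estimator for multidimensional causal processes. *Ann. Statist.* **37** 2730–2759.

[2] BERKES, I., HORVÁTH, L. and KOKOSZKA, P. (2003). GARCH processes: Structure and estimation. *Bernoulli* **9** 201–227.

[3] BILLINGSLEY, P. (1961). The Lindeberg–Lévy theorem for martingales. *Proc. Amer. Math. Soc.* **12** 788–792.

[4] FRANCQ, C. and ZAKOÏAN, J.-M. (2004). Maximum likelihood estimation of pure GARCH and ARMA-GARCH processes. *Bernoulli* **10** 605–637.

[5] GIRAITIS, L., KOKOSZKA, P. and LEIPUS, R. (2000). Stationary ARCH models: Dependence structure and central limit theorem. *Econometric Theory* **16** 3–22.

[6] HAFNER, C. M. and PREMINGER, A. (2017). On asymptotic theory for ARCH(∞) models. *J. Time Ser. Anal.* **38** 865–879.

[7] LUMSDAINE, R. L. (1996). Consistency and asymptotic normality of the quasi-maximum likelihood estimator in IGARCH(1,1) and covariance stationary GARCH(1,1) models. *Econometrica* **64** 575–596.

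[8] ROBINSON, P. M. (1991). Testing for strong serial correlation and dynamic conditional heteroskedasticity in multiple regression. *J. Econometrics* **47** 67–84.

[9] ROBINSON, P. M. and ZAFFARONI, P. (2006). Pseudo-maximum likelihood estimation of ARCH(∞) models. *Ann. Statist.* **34** 1049–1074.

[10] ROYER, J. (2023). Conditional asymmetry in power ARCH(∞) models. *J. Econometrics* **234** 178–204.

[11] VAN DER VAART, A. W. (1998). *Asymptotic Statistics*. Cambridge Univ. Press.

[12] WALD, A. (1949). Note on the consistency of the maximum likelihood estimate. *Ann. Math. Statist.* **20** 595–601.
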